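# Bessel kernels of GL(n) with large parameters: uniform asymptotics and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi obtained asymptotic expansions of the rank-$n$ Bessel functions in the range $|z|\gg\mathfrak C^2$, with relative error $O(\mathfrak C^{2M}|z|^{-M})$, where $\mathfrak C$ is the size of the parameters. We prove an expansion in the range $|z|\gg\mathfrak C$, with relative error $O(|z|^{-M})$. For the Voronoi kernels of generic unitary representations of $\mathrm{GL}_n(\mathbb R)$ and $\mathrm{GL}_n(\mathbb C)$, we prove a formula valid for all arguments, with no spacing condition on the parameters. We also obtain transition asymptotics at the turning points, and the optimal decay bound that is uniform over all tempered representations.

## 1. Introduction

### 1.1. Previous results

Let $n\ge2$ and $e(x)=e^{2\pi ix}$. Let $\lambda\in\mathbb C^n$ satisfy $\sum\lambda_l=0$, and put $\mathfrak C=1+\max|\lambda_l|$. For a $2n$-th root of unity $\xi$, put $u=-i\xi z$, on the universal cover of $\mathbb C^\times$. Qi's Bessel equation is
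$$\prod_{l=1}^n(D-\lambda_l)f=u^nf,\qquad D=-\frac un\frac d{du}.\tag{1}$$
Let $J(z;\lambda;\xi)$ be the unique solution asymptotic to $z^{-(n-1)/2}e^{-nu}$ in $|\arg u|<\pi/n$. The main asymptotic theorem of Qi's memoir [Q1, Theorem 11.24] is
$$J(z;\lambda;\xi)=z^{-\frac{n-1}2}e^{-nu}\Big(\sum_{m<M}B_m(\lambda;\xi)z^{-m}+O(\mathfrak C^{2M}|z|^{-M})\Big)\tag{2}$$
for $|\arg u|<\pi+\pi/n-\vartheta$ and $|z|\gg\mathfrak C^2$. It gives expansions of the real and complex Voronoi kernels $J_\Pi(x)$ for $|x|^{1/n}\gg\mathfrak C^2$ [Q1, Theorems 14.1 and 16.6].

In rank two one has the uniform expansions of Debye and Olver [O], and Landau's bound $J_\nu(x)\ll x^{-1/3}$, uniform in $\nu>0$ [L]. For $n\ge3$, Qi's results are, to my knowledge, the best pointwise asymptotics that are uniform in the parameters. Hankel transforms of particular test functions have been estimated uniformly by Stirling's formula and stationary phase, for example in [LY]. The later papers [JL, SW, K] treat the structure of the transforms, non-archimedean asymptotics and integral representations.

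Qi points out the lack of asymptotics in the transition range in [Q2, §1.3]. In the introduction of [Q1] he asks which functions replace the exponential and Airy functions for the index $(\nu,0,-\nu)$ with $|\nu|$ large.

### 1.2. The Bessel equation

For small $\mathbf t\in\mathbb C^n$ with $\sum t_l=0$, let $q=q(\mathbf t)$ be the root near $1$ of $\prod(q-t_l)=1$. Put
$$\phi(\mathbf t)=nq+\sum_l t_l\log(q-t_l),\qquad c_0(\mathbf t)=\Big(\frac1n\sum_l\frac1{q-t_l}\Big)^{-1/2}.$$

**Theorem 1.** *There are functions $c_1,c_2,\dots$, holomorphic near $\mathbf t=0$ and depending only on $n$, with the following property. For $M\ge1$ and $0<\vartheta<\pi/2$ there is $C=C(n,M,\vartheta)$ such that*
$$J(z;\lambda;\xi)=z^{-\frac{n-1}2}e^{-u\phi(\lambda/u)}\Big(\sum_{m<M}c_m(\lambda/u)u^{-m}+O_{n,M,\vartheta}(|z|^{-M})\Big)$$
*for all $\lambda$, whenever $|z|\ge C\mathfrak C$ and $|\arg u|<\pi+\pi/n-\vartheta$.*

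Since $\phi=n+O(|\mathbf t|^2)$, Taylor expansion in $1/u$ recovers (2) when $|z|\gg\mathfrak C^2$. The threshold $\mathfrak C$ is the size of the turning points. For $n=2$, for example, $c_0=(1+\lambda_1^2/u^2)^{-1/4}$.

### 1.3. The Voronoi kernels

For the kernels we can go below this threshold. Let $F=\mathbb R$ or $\mathbb C$, and put
$$d=[F:\mathbb R],\qquad\|x\|=|x|^d,\qquad[x]=x/|x|,\qquad\psi(x)=\psi_F(x)=e(d\,\Re x).$$
Let $dx$ be $d$ times Lebesgue measure, and let $d^\times x=dx/\|x\|$.

The Langlands parameter of a representation $\Pi$ of $\mathrm{GL}_n(F)$ is a list of *blocks*
$$\chi_\nu(y)=\|y\|_{F_\nu}^{\mu_\nu}[y]^{m_\nu}\quad(y\in F_\nu^\times),\qquad F\subset F_\nu\subset\mathbb C,\qquad\sum_\nu[F_\nu:F]=n.$$
Complex blocks over $F=\mathbb R$ correspond to discrete series. Put $\beta_\nu=\Re\mu_\nu$. **We assume $|\beta_\nu|\le\theta$ for a fixed $\theta<1/2$.** Every generic unitary $\Pi$ satisfies this for some $\theta$, and $\Pi$ is tempered when all $\beta_\nu=0$.

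Put $2\pi a_\nu=-\Im\mu_\nu$ for a real block and $2\pi a_\nu=-\Im\mu_\nu+im_\nu/2$ for a complex block. Define
$$P(\tau)=\prod_\nu N_{F_\nu/F}(\tau-a_\nu)=\prod_{l=1}^n(\tau-a_l)\in F[\tau].$$
Each root $a_l$ inherits a number $\beta_l$ from its block. Write $y_\nu=\tau-a_\nu$ and $y_l=\tau-a_l$, and set
$$\kappa=\frac{P'}P=\sum_l\frac1{y_l},\qquad w(\tau)=\prod_l(1+|y_l|)^{-d\beta_l}.$$
For $\tau\in F$ put
$$\mathcal E(\tau)=\prod_\nu\epsilon_\nu\,\psi_{F_\nu}(y_\nu)\chi_\nu(y_\nu)^{-1},\qquad\mathcal M(\tau)=\epsilon_*\,\mathcal E(\tau)\|\kappa(\tau)\|^{-1/2}.$$
If $F=\mathbb C$, then $\epsilon_\nu=\epsilon_*=1$. If $F=\mathbb R$, then $\epsilon_\nu=e(\operatorname{sgn}(y_\nu)/8)$ for a real block, $\epsilon_\nu=i$ for a complex block, and $\epsilon_*=e(-\operatorname{sgn}(\kappa)/8)$.

To describe the lower-order terms, let $\mathsf B_k$ be the Bernoulli polynomials and define the formal series
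$$S_\beta(y)=\exp\Big(-\sum_{k\ge1}\frac{\mathsf B_{k+1}(\frac12-\beta)}{k(k+1)(2\pi iy)^k}\Big),$$
$$\mathcal B(\mathbf y)=\exp\Big(\frac{\partial_u^2}{4\pi i\kappa}\Big)\prod_l S_{\beta_l}(y_l+u)\Big(1+\frac u{y_l}\Big)^{-\beta_l}e\Big(u+\frac{u^2}{2y_l}-(y_l+u)\log\Big(1+\frac u{y_l}\Big)\Big)\bigg|_{u=0}.$$
Let $b_k(\tau)$ be the homogeneous part of degree $-k$ of $\mathcal B(\mathbf y)$ if $F=\mathbb R$, and of $\mathcal B(\mathbf y)\mathcal B(\bar{\mathbf y})$ if $F=\mathbb C$. It is a rational function of $\mathbf y,\bar{\mathbf y}$, and $b_0=1$.

For $x\in F^\times$, let $\tau_1,\dots,\tau_n\in\mathbb C$ be the roots of $P(\tau)=x$, with multiplicity. Define $\Delta_j$, $N_j$ and $r_j>0$ by
$$\Delta_j=\min_{k\ne j}|\tau_j-\tau_k|,\qquad N_j=\Delta_j\min(1,\Delta_j|\kappa(\tau_j)|),\qquad r_j\prod_{k=1}^n(r_j+|\tau_j-\tau_k|)=|x|.$$
Then $r_j\le|\kappa(\tau_j)|^{-1/2}$. If $N_j\ge1$, this gives $r_j\le\Delta_j$, and hence $r_j\asymp|\kappa(\tau_j)|^{-1/2}$.

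**Theorem 2.** *For every such $\Pi$, every $x\in F^\times$ and every integer $M\ge0$,*
$$\|x\|^{1/2}J_\Pi(x)=\sum_{\substack{\tau_j\in F\\N_j\ge1}}\mathcal M(\tau_j)\sum_{k<M}b_k(\tau_j)+O_{n,\theta,M}\Big(\sum_{j=1}^nw(\tau_j)\frac{(1+r_j)^d}{(1+N_j)^M}\Big).$$
*In the first sum, $b_k(\tau_j)\ll N_j^{-k}$.*

**Corollary 3.** *Let $Y=\max(|x|^{1/n},|a_1|,\dots,|a_n|)$. Suppose that $|x-P(\zeta)|\ge\epsilon Y^n$ for every zero $\zeta\in\mathbb C$ of $P'$. Then all $N_j\asymp_{n,\epsilon}Y$. If $\Pi$ is tempered and $Y$ is large in terms of $n$ and $\epsilon$, then*
$$\|x\|^{1/2}J_\Pi(x)=\sum_{\tau_j\in F}\mathcal M(\tau_j)\sum_{k<M}b_k(\tau_j)+O_{n,\epsilon,M}\big((1+|x|Y^{1-n})^{d/2}Y^{-M}\big),$$
*and $|\mathcal M(\tau_j)|\asymp(|x|Y^{1-n})^{d/2}$.*

Thus the expansion holds outside neighbourhoods of at most $n-1$ points. Its error is smaller than the individual main terms for all $|x|\ge Y^{-A}$, if $M$ is large in terms of $A$ and $n$.

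For a root with $N_j\ll1$, Theorem 2 gives only a bound. The next theorem gives the asymptotics near a nonzero critical value.

**Theorem 4.** *Fix $p(\tau)=\prod(\tau-a_l^0)\in F[\tau]$ and $\zeta\in F$ with $p(\zeta)\ne0$ and*
$$p(\zeta+u)/p(\zeta)=1+\alpha u^k+O(u^{k+1}),\qquad k\ge2,\quad\alpha\ne0.$$
*Suppose the other roots of $p-p(\zeta)$ have multiplicity less than $k$. Let $T$ be large, and let $\Pi$ be tempered with $a_l=Ta_l^0+O(1)$. Put $R=T^{k/(k+1)}$ and $\eta=1/((k+1)(k+5))$. For $x=P(T\zeta)e^{v/R}$ with $v\in F$ and $|v|\le T^\eta$,*
$$\|x\|^{1/2}J_\Pi(x)=\mathcal E(T\zeta)\psi(T\zeta v/R)R^d\big(\mathcal A(v)+O(T^{-\eta})\big),$$
*where $\mathcal A$ is the oscillatory integral $\mathcal A(v)=\int_F\psi\big(vu-\frac{\alpha u^{k+1}}{k+1}\big)du$.*

This answers Qi's question for the real Voronoi kernels of symmetric-square lifts.

- For the index $(it,0,-it)$ we have $p=\tau^3-\tau$ and $T=t/2\pi$. The turning points are $x=\pm2T^3/\sqrt{27}$. At both, $\mathcal A(v)=h\operatorname{Ai}(hv)$ with $h=2\pi(9\pi)^{-1/3}$. The two coalescing roots have $N_j\asymp|v|^{3/2}$, so the ranges of Theorems 2 and 4 overlap.
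- For the lift of a holomorphic form we have $p=\tau^3+\tau$. Its critical values are not real, so Corollary 3 applies to every real $x\ne0$.

**Theorem 5.** *For all tempered $\Pi$ and all $|x|\ge1$,*
$$J_\Pi(x)\ll_n\|x\|^{-\frac12+\frac1{n+1}}.$$
*For tempered principal series of $\mathrm{GL}_n(\mathbb R)$ and $|x|\ge1$,*
$$J_\Pi(x)\ll_n|x|^{-\frac12+\frac2{3n}}.$$
*Both exponents are best possible for every $n$, the first over both fields.*

For $n=2$ these are Landau's exponent. For a fixed tempered $\Pi$ the exponent is $-\frac12+\frac1{2n}$.

The tools are classical: Levinson's method [CL], Whitney decompositions, almost analytic extensions and stationary phase [H], and Tate's local functional equation. The radii $r_j$ are modelled on the root-cluster bounds of Phong and Stein [PS] for polynomial phases. The uniformity in Theorem 2 comes from decomposing the Mellin integral according to the distance to the roots of $P-x$, rather than to those of $P$.

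## 2. Proof of Theorem 1

Put $Q(s)=\prod(s-\lambda_l)$, $\mathbf t=\lambda/u$ and $\varpi=e(1/n)$. Let $\mathcal O$ be the ring of holomorphic functions on a small ball about $\mathbf t=0$. The roots of $Q(s)=u^n$ are $s_j=uq_j(\mathbf t)$ for $0\le j<n$, with $q_j\in\mathcal O$, $q_j(0)=\varpi^j$ and $q_0=q$. For $g\in\mathcal O$,
$$\frac d{du}\big(u^{-m}g(\mathbf t)\big)=-u^{-m-1}\Big(m+\sum t_l\partial_{t_l}\Big)g.\tag{3}$$
For $m\ge1$ the operator in parentheses is invertible on $\mathcal O$, as one sees from Taylor series.

**Diagonalization.** Write $(D^kf)_{0\le k<n}=\mathsf VZ$ with $\mathsf V=(s_j^k)_{k,j}$. Then $f=\sum Z_j$, and (1) becomes
$$Z'=\big(-n\operatorname{diag}(q_j)-\mathsf V^{-1}\mathsf V'\big)Z.$$
Let $p_k$ be the Lagrange polynomials for the nodes $s_j$. Then $(\mathsf V^{-1}\mathsf V')_{kj}=p_k'(s_j)s_j'\in u^{-1}\mathcal O$. The $(0,0)$ entry is $\frac12(\log Q'(s_0))'$.

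Suppose the off-diagonal part of the coefficient matrix begins with $u^{-m}B(\mathbf t)$. The $q_j$ are distinct, so there is a matrix $T_m$ over $\mathcal O$ with $n[\operatorname{diag}(q_j),T_m]=B$. By (3), the substitution $Z=(I+u^{-m}T_m)\widetilde Z$ removes this term and makes no other change through order $u^{-m}$.

Doing this for $m=1,\dots,M$, we obtain for $|u|\ge C\mathfrak C$ a system
$$Z'=(\operatorname{diag}(\Lambda_j)+\mathcal R)Z,\qquad\mathcal R=O(|u|^{-M-1}),\qquad\Lambda_j\in-nq_j+\sum_{m=1}^Mu^{-m}\mathcal O.$$

We have $u\phi=ns_0+\sum\lambda_l\log(s_0-\lambda_l)$ and $s_0'\sum(s_0-\lambda_l)^{-1}=n/u$. Hence $(u\phi)'=nq_0$. Also $Q'(s_0)=nu^{n-1}c_0^{-2}$. So, by (3), a suitable primitive of $\Lambda_0$ satisfies
$$\exp\int\Lambda_0=z^{-\frac{n-1}2}e^{-u\phi}c_0\exp\Big(\sum_{m=1}^{M-1}h_m(\mathbf t)u^{-m}\Big),\qquad h_m\in\mathcal O.\tag{4}$$

**Solving on half-planes.** Let $|\alpha|\le\frac\pi2+\frac\pi n-\frac\vartheta2$. Consider the half-plane
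$$\mathbb H_\alpha=\{|\arg u-\alpha|<\pi/2,\ \Re(ue^{-i\alpha})>C\mathfrak C\}.$$
For $1\le j<n$, the numbers $\alpha$ and $-\arg(1-\varpi^j)=\frac\pi2-\frac{\pi j}n$ differ by at most $\pi-\vartheta/2$. Let $\alpha_j$ be their mean, and let $\alpha_0=\alpha$.

Along a ray in the direction $\alpha_j$, the function $\Re(ue^{-i\alpha})$ increases at rate at least $\sin(\vartheta/4)$. Moreover $\Lambda_j-\Lambda_0=n(1-\varpi^j)+O(1/C)$ for $j\ne0$. So for large $C$ we have $\Re((\Lambda_j-\Lambda_0)e^{i\alpha_j})\ge0$ on $\mathbb H_\alpha$.

Put $Z=X\exp\int\Lambda_0$. It suffices to solve
$$X_j(u)=\delta_{j0}-\int_u^{u+\infty e^{i\alpha_j}}\exp\Big(-\int_u^v(\Lambda_j-\Lambda_0)\Big)(\mathcal RX)_j(v)\,dv.$$
The exponential has modulus at most $1$, so the integral is $O\big(\sup|X|\cdot\Re(ue^{-i\alpha})^{-M}\big)$. For large $C$ the right side is a contraction on bounded holomorphic functions on $\mathbb H_\alpha$. Its fixed point satisfies
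$$X_j=\delta_{j0}+O\big(\Re(ue^{-i\alpha})^{-M}\big).$$

Undo the substitutions and use (4). This gives a solution $f_\alpha$ of (1) with an expansion of the asserted form and relative error $O(\Re(ue^{-i\alpha})^{-M})$. The $c_m$ do not depend on $\alpha$. They do not depend on $M$ either, since later substitutions affect only terms of higher order.

**Identification.** The half-plane $\mathbb H_\alpha$ contains the far part of an open subsector of $|\arg u|<\pi/n$. After shrinking the subsector, (1) has there a basis of solutions asymptotic to $z^{-(n-1)/2}e^{-n\varpi^ju}$, with distinct exponential growth rates [Q1, Lemma 11.16]. The one with $j=0$ is the smallest. For fixed $\lambda$, both $f_\alpha$ and $J(z;\lambda;\xi)$ are asymptotic to it. Hence they are equal.

Finally, if $|\arg u|<\pi+\pi/n-\vartheta$, we can choose $\alpha$ with $\Re(ue^{-i\alpha})\ge|u|\sin(\vartheta/2)$. Enlarging $C$ completes the proof. ∎

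## 3. The Mellin integral

From now on, implied constants may depend on $n$, $\theta$ and the orders $M,K,A$. The exponent $A$ is arbitrary.

Let $D(\tau_0,L)$ denote a closed complex disc. A *cutoff on $D(\tau_0,L)$* is a smooth function $W$ on $F$, supported in that disc, with $\partial^\alpha W\ll_\alpha L^{-|\alpha|}$. Fix a cutoff $V$ on $D(0,1)$ equal to $1$ on $D(0,\frac12)$.

Let $O^*(\varepsilon)$ denote a number of modulus at most $\varepsilon$. Put $\varepsilon=2^{-n-5}$, and fix $0<c<1/100$ such that
$$\prod_{k=1}^n(1+u_k)=1+O^*(\varepsilon)\qquad\text{if all }|u_k|\le8c.\tag{5}$$

The unitary characters of $F^\times$ are $\omega(y)=[y]^m\|y\|^{2\pi it}$. To $\omega$ we attach a point $\tau\in F$, and we fix a measure:
$$\tau=t,\quad d\omega=\frac12\sum_{m\bmod2}dt\quad(F=\mathbb R);\qquad\tau=t-\frac{im}{4\pi},\quad d\omega=\frac1{2\pi}\sum_{m\in\mathbb Z}dt\quad(F=\mathbb C).$$
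Then $\omega(e^v)=\psi(\tau v)$ for $v\in F$. Qi's gamma factors are
$$G_m^{\mathbb R}(s)=\frac{\Gamma(s)}{(2\pi)^s}\big(e^{\pi is/2}+(-1)^me^{-\pi is/2}\big),\qquad G_m^{\mathbb C}(s)=i^{|m|}(2\pi)^{1-2s}\frac{\Gamma(s+|m|/2)}{\Gamma(1-s+|m|/2)}.$$
With $s=\frac12-2\pi it$, put
$$\gamma_\nu(\omega)=\begin{cases}G^F_{m_\nu+m}(s-\mu_\nu)&\text{if }F_\nu=F,\\ iG^{\mathbb C}_{m_\nu}(s-\mu_\nu)&\text{otherwise,}\end{cases}\qquad\gamma=\prod_\nu\gamma_\nu.$$
All poles lie to the left of $\Re s=\frac12$. By the kernel formulas of [Q1, §§3.3, 3.4, 17] and Mellin inversion, $J_\Pi$ is the continuous function satisfying
$$\int\varphi(x)\|x\|^{1/2}J_\Pi(x)\,d^\times x=\int\gamma(\omega)\int\varphi(x)\omega(x)\,d^\times x\,d\omega\qquad(\varphi\in C_c^\infty(F^\times)).\tag{6}$$
We therefore study
$$I[W]=I[W](x)=\int W(\tau)\gamma(\omega)\omega(x)\,d\omega.$$

**Lemma 6.** *Let $\mathcal S_K(\tau)$ be the sum of the terms of degree $>-K$ in $\prod_lS_{\beta_l}(y_l)$ if $F=\mathbb R$, and in $\prod_lS_{\beta_l}(y_l)S_{\beta_l}(\bar y_l)$ if $F=\mathbb C$. If $\min|y_l|\gg1$, then*
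$$\gamma(\omega)=\mathcal E(\tau)\,\omega(P(\tau))^{-1}\big(\mathcal S_K(\tau)+O((\min|y_l|)^{-K})\big).\tag{7}$$
*Let $\gamma(\omega,\sigma)$ be obtained by replacing $s$ with $s+\sigma$. Uniformly for all $\omega$ and all $\sigma\ge0$,*
$$\gamma(\omega,\sigma)\ll w(\tau)\prod_l(|y_l|+1+\sigma)^{d\sigma}.\tag{8}$$

*Proof.* For bounded $h$ and $\Re z\ge0$, Stirling's series is
$$\log\Gamma(z+h)\sim(z+h-\tfrac12)\log z-z+\tfrac12\log2\pi+\sum_{k\ge1}\frac{(-1)^{k+1}\mathsf B_{k+1}(h)}{k(k+1)z^k}.$$
Take $y=y_\nu$, $\beta=\beta_\nu$ and $z=-2\pi iy$. For a real block we get
$$\gamma_\nu\sim\epsilon_\nu\operatorname{sgn}(y)^{m+m_\nu}|y|^{-\beta}e(y-y\log|y|)S_\beta(y).$$

For a complex block, the index of $G^{\mathbb C}$ has absolute value $4\pi|\Im y|$. If $\Im y\ge0$, the gamma quotient is $\Gamma(z+\frac12-\beta)/\Gamma(\bar z+\frac12+\beta)$. Using $\mathsf B_k(1-h)=(-1)^k\mathsf B_k(h)$, we get
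$$\gamma_\nu\sim\epsilon_\nu|y|^{-2\beta}e\big(2\Re(y-y\log y)\big)S_\beta(y)S_\beta(\bar y).$$
Both sides are invariant under $y\mapsto\bar y$, so this also holds for $\Im y<0$. Writing $y\log y=\tau\log y-a_\nu\log y$ and multiplying over the blocks gives (7).

For $0\le\sigma\le1$, (8) follows from the same expansions with $\beta-\sigma$ in place of $\beta$. For bounded $y$ we use instead that the poles are at distance at least $\frac12-\theta$. The general case follows from
$$G_m^{\mathbb R}(s+1)=\frac{is}{2\pi}G_{m+1}^{\mathbb R}(s),\qquad G_m^{\mathbb C}(s+1)=\frac{m^2/4-s^2}{4\pi^2}G_m^{\mathbb C}(s).\qquad∎$$

**Lemma 7.** *Let $L\gg1$, and suppose $P$ has no zero in $D(\tau_0,4L)$. Let $W$ be a cutoff on $D(\tau_0,L)$. Then*
$$I[W]=\sum_{\mathcal L}\int_FW(\tau)\mathcal S_K(\tau)\mathcal E(\tau)\psi(\tau\mathcal L(\tau))\,d\tau+O(w(\tau_0)L^{d-K}),\tag{9}$$
*where $\mathcal L$ runs over the continuous $F$-valued logarithms of $x/P$ on $F\cap D(\tau_0,2L)$. Moreover*
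$$\mathcal E(\tau)\psi(\tau\mathcal L(\tau))=\mathcal E(\tau_0)\psi(\tau_0\mathcal L(\tau_0))\prod_l\Big|\frac{\tau-a_l}{\tau_0-a_l}\Big|^{-d\beta_l}\psi\Big(\int_{\tau_0}^\tau\mathcal L\Big).\tag{10}$$
*The branches with $\min|\mathcal L|\ge1$ contribute $O(w(\tau_0)L^{-A})$ in total.*

*Suppose also that $0<\eta\le1$, and that $|P/x-1|\gg\eta$ and $\log(P/P(\tau_0))\ll\eta$ on $D(\tau_0,2L)$. Then*
$$I[W]\ll w(\tau_0)L^d(1+L\eta)^{-A}.\tag{11}$$

*Proof.* Insert (7). For $F=\mathbb R$, the sum over $m$ detects $x/P>0$, which is the condition for a real logarithm to exist. For $F=\mathbb C$, apply Poisson summation in $m$:
$$\int g(\tau)\,d\omega=\sum_{m'\in\mathbb Z}\int_{\mathbb C}g(\tau)\psi(2\pi im'\tau)\,d\tau.$$
This proves (9). Formula (10) follows from $\mathcal L'=-\kappa$, which gives
$$\frac d{d\tau}\Big(\sum_l(y_l+a_l\log y_l)+\tau\mathcal L\Big)=\mathcal L.$$

Each branch extends holomorphically to $D(\tau_0,2L)$, and varies there by $O(1)$. Substitute $\tau=\tau_0+Lu$. The amplitude and its derivatives are $O(w(\tau_0))$. The phase has gradient $\gg L\min|\mathcal L|$, and its higher derivatives are $O(L)$ by Cauchy's estimates. Under the last hypothesis they are $O(L\eta)$, and every branch satisfies $|\mathcal L|\gg\eta$.

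In both situations, repeated integration by parts bounds the integral by $w(\tau_0)L^d(1+L\min|\mathcal L|)^{-A}$. These bounds can be summed, because the branches differ by elements of $2\pi i\mathbb Z$. ∎

Both lemmas also hold in rank one.

## 4. Away from the stationary points

Put
$$\delta(\tau)=\min_j|\tau-\tau_j|,\qquad\ell=1+\delta,\qquad H=\delta\min(1,|P/x-1|).$$

**Lemma 8.** *Let $\tau_0\in F$ and $\ell=\ell(\tau_0)$. Every cutoff $W$ on $D(\tau_0,c\ell)$ satisfies*
$$I[W]\ll w(\tau_0)\ell^d(1+H(\tau_0))^{-A}.$$

*Proof.* Note that
$$w(\tau)\le w(\tau')(1+|\tau-\tau'|)^n.\tag{12}$$
If $\ell$ is bounded, the claim follows from (8) with $\sigma=0$. So assume that $\ell$ is large. By (5),
$$P(\tau)-x=(P(\tau_0)-x)(1+O^*(\varepsilon))\qquad\text{on }D(\tau_0,4c\ell).\tag{13}$$

*Case (a): $|P(\tau_0)|>2^{-n-2}|x|$.* On this disc, (13) gives
$$|P/P(\tau_0)-1|\le\min\big(\tfrac14,|P(\tau_0)/x-1|\big).$$
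So (11) applies with $L=c\ell$ and $\eta=\min(1,|P(\tau_0)/x-1|)$, and gives the claim.

*Case (b): $|P(\tau_0)|\le2^{-n-2}|x|$.* Here $P$ may vanish in the disc, but (13) gives $|P|\le2^{-n-1}|x|$ there. For $\tau\in\operatorname{supp}W$, Jensen's formula gives
$$\prod_l(|\tau-a_l|+c\ell)\le2^n\max_{|u|=c\ell}|P(\tau+u)|\le|x|/2.$$
Fix $m$, and regard $g(t)=\gamma(\omega)\omega(x)$ as a holomorphic function of $t$ in the closed upper half-plane. By (8) and (12),
$$g(t+ih)\ll w(\tau_0)\ell^n2^{-h}\qquad(0\le h\le\sqrt\ell,\ \tau\in\operatorname{supp}W).$$
Put
$$\mathcal I(h)=\int g(t+ih)\sum_{k<K}\frac{(ih)^k}{k!}\partial_t^kW\,dt.$$
After one integration by parts, the derivative telescopes:
$$\mathcal I'(h)=-i\frac{(ih)^{K-1}}{(K-1)!}\int g(t+ih)\,\partial_t^KW\,dt.$$
Integrating over $0\le h\le\sqrt\ell$ gives $\mathcal I(0)\ll w(\tau_0)\ell^{n+1-K}$. There are $O(\ell)$ relevant values of $m$, and $H(\tau_0)\le\ell$. Taking $K$ large proves the claim. ∎

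Let $\mathcal C_j=\{\tau\in F:\delta(\tau)=|\tau-\tau_j|\}$. Call $\Omega\in C_c^\infty(F)$ *admissible* if $\partial^\alpha\Omega(\tau)\ll_\alpha\ell(\tau)^{-|\alpha|}$.

**Proposition 9.** *Let $\Omega$ be admissible, and suppose $H\ge Z_j\ge0$ on $\mathcal C_j\cap\operatorname{supp}\Omega$. Then*
$$I[\Omega]\ll\sum_jw(\tau_j)(1+r_j)^d(1+Z_j)^{-A}.$$

*Proof.* Let $\tau\in\mathcal C_j$. Then $|\tau-\tau_k|\ge\max(\delta,|\tau_j-\tau_k|/2)$, so
$$|P(\tau)-x|\ge3^{-n}\prod_k(\delta+|\tau_j-\tau_k|).\tag{14}$$
For $\delta\ge r_j$ this gives $|P/x-1|\ge3^{-n}/r_j$. Hence, in all cases,
$$1+H(\tau)\gg\ell(\tau)/(1+r_j).\tag{15}$$

We also claim that
$$w(\tau)\ll w(\tau_j)(1+H(\tau))^n.\tag{16}$$
If $|P(\tau)/x-1|\ge3^{-n}$, then $H\gg\delta$, and (12) applies. Otherwise, for $|u|\le2\delta$,
$$|P(\tau+u)-x|\le3^n|P(\tau)-x|<|x|.$$
So all $|\tau-a_l|>2\delta$, and $w(\tau)\asymp w(\tau_j)$. This proves (16).

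The function $\ell$ is $1$-Lipschitz. So there is a Whitney partition of unity on $F$ by cutoffs on discs $D(\tau',c\ell(\tau')/4)$ of bounded overlap [H, §1.4]. In each disc that meets $\operatorname{supp}\Omega$, choose a point $\tau_0$ of that support. The corresponding piece of $\Omega$ is a cutoff on $D(\tau_0,c\ell(\tau_0))$.

For each $j$ and each integer $k\ge0$, only $O(1)$ of the chosen points satisfy $\tau_0\in\mathcal C_j$ and $2^k\le\ell(\tau_0)<2^{k+1}$. Lemma 8, (15) and (16) give, for any $A'$,
$$I[\Omega]\ll\sum_jw(\tau_j)\sum_{k\ge0}2^{kd}\Big(1+Z_j+\frac{2^k}{1+r_j}\Big)^{-A'}.$$
This implies the proposition. ∎

For large $X\le X'$, the function $V(\tau/X')-V(\tau/X)$ is admissible, and $H\gg X$ on its support. So $I[V(\cdot/X)](x)$ converges as $X\to\infty$, locally uniformly in $x$. By (6),
$$\|x\|^{1/2}J_\Pi(x)=\lim_{X\to\infty}I[V(\cdot/X)].\tag{17}$$

## 5. The stationary points

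**Proposition 10.** *Let $\tau_j\in F$ and $N_j\ge1$. There is $L_j$ with $\Delta_j\ll L_j\le c\Delta_j$ such that $W_j(\tau)=V((\tau-\tau_j)/L_j)$ satisfies*
$$I[W_j]=\mathcal M(\tau_j)\sum_{k<M}b_k(\tau_j)+O\big(w(\tau_j)(1+r_j)^dN_j^{-M}\big).$$
*Also $b_k(\tau_j)\ll N_j^{-k}$.*

*Proof.* Drop the index from $\Delta_j,N_j,L_j$, and write $\kappa=\kappa(\tau_j)$. Note that $\Delta\ge N\ge1$. By (5),
$$P(\tau)/x-1=\kappa(\tau-\tau_j)(1+O^*(\varepsilon))\qquad\text{on }D(\tau_j,4c\Delta).\tag{18}$$
We use the stationary phase expansion [H, Theorem 7.7.5]. It is uniform when the amplitude and the real phase $f$ have bounded derivatives on a fixed compact set, $\nabla f(0)=0$, and $|\nabla f(u)|\gg|u|$.

**Case I: $|\kappa|\Delta\le2c^{-3}$.** Take $L=c\min(\Delta,|\kappa|^{-1})\asymp\Delta$. By (18), $|P/x-1|\le5c$ on $D(\tau_j,4L)$. So Lemma 7 applies, and all branches except the principal one are negligible. For the principal branch,
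$$\int_{\tau_j}^{\tau_j+Lu}\mathcal L=\kappa L^2f(u),\qquad f'(u)=-u(1+O^*(\tfrac12)),\qquad f''(0)=-1,$$
where $f$ is holomorphic on $|u|<2$.

Apply stationary phase to (9) and (10), with large parameter $|\kappa|L^2\asymp N$. The term of degree $-k$ in $\mathcal S_K$ is $O(L^{-k})=O(N^{-k})$, as are its $u$-derivatives. The Gaussian expansion is
$$\int_F\psi(-\kappa u^2/2)g(u)\,du\sim\epsilon_*\|\kappa\|^{-1/2}\exp\Big(\frac{\partial_u^2}{4\pi i\kappa}\Big)g(0),$$
with the additional operator $\exp(\partial_{\bar u}^2/(4\pi i\bar\kappa))$ if $F=\mathbb C$. With $y_l=\tau_j-a_l$, we have
$$\int_{\tau_j}^{\tau_j+u}\mathcal L=\sum_l\big(u-(y_l+u)\log(1+u/y_l)\big).$$
So the terms of the expansion are exactly $\mathcal M(\tau_j)b_k(\tau_j)$, and $b_k\ll N^{-k}$. All $|y_l|\gg1$, so $|\mathcal M(\tau_j)|\asymp w(\tau_j)r_j^d$. This proves the proposition in Case I.

**Case II: $|\kappa|\Delta>2c^{-3}$.** Now $N=\Delta$. By (18) and Rouché's theorem, $P$ has exactly one zero in $D(\tau_j,4c\Delta)$, say $a_1$. It is simple and lies in $F$, so its block $\chi_1$ has $F_1=F$. Take $L=c^2\Delta$ and put $y_*=\tau_j-a_1$. By (18),
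$$\kappa y_*(1+O^*(\varepsilon))=1,\qquad|y_*|\le cL.$$
Write $P=(\tau-a_1)P_1$. On $D(\tau_j,4L)$ we have $P_1/P_1(\tau_j)=1+O^*(\varepsilon)$, by (5). Let $I_1$, $\mathcal E_1$ and $w_1$ be defined with the first block deleted. Then $w_1(\tau_j)\ll\Delta\,w(\tau_j)$.

Since $y_*$ may be small, we do not apply Stirling's formula to $\gamma_1$. We use instead
$$\gamma_1(\omega)=\lim_{X\to\infty}\int\psi(y)(\chi_1\omega)(y)^{-1}\|y\|^{1/2}V(y/X)\,d^\times y.$$
This is Tate's functional equation [Q1, Lemma 5.2] for the function $\psi(y)V(y/X)$, whose Fourier transform tends to the point mass at $1$.

Locally the phase is $y-(\tau-a_1)\log y$. For $\tau\in\operatorname{supp}W_j$ and $|y|\ge\Delta/2$, its derivative is $1+O^*(\frac12)$. Integrating by parts on dyadic annuli, we may therefore take $X=\Delta$, with error $O(\Delta^{-A})$. Thus
$$I[W_j]=\int\psi(y)\chi_1(y)^{-1}\|y\|^{1/2}V(y/\Delta)\,I_1[W_j](x/y)\,d^\times y+O(w(\tau_j)\Delta^{-A}).$$

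Suppose $y$ is not of the form $y_*e^v$ with $v\in F$ and $|v|\le\frac12$. Since $x=y_*P_1(\tau_j)$, we have $|yP_1/x-1|\gg1$ on $D(\tau_j,2L)$. By (11) with $\eta=1$,
$$I_1[W_j](x/y)\ll w(\tau_j)\Delta^{-A}.$$
Also $\int_{|y|\le\Delta}\|y\|^{1/2-\beta_1}d^\times y\ll\Delta^d$. So we may substitute $y=y_*e^v$ and insert the factor $V(v)$. On its support, $V(y/\Delta)=1$.

Let $\mathcal L_1$ be the principal logarithm of $P_1(\tau_j)/P_1(\tau)$. When Lemma 7 is applied to $I_1[W_j](x/y)$, only the branch $\mathcal L_1-v$ matters. With $\tau=\tau_j+Lu$, formulas (9) and (10) give, for $K$ large,
$$I[W_j]=\psi(y_*)\chi_1(y_*)^{-1}\mathcal E_1(\tau_j)\|y_*\|^{1/2}L^d\iint V(u)V(v)g(u,v)\psi(Lf(u,v))\,du\,dv+O(w(\tau_j)\Delta^{-A}).$$
Here
$$f(u,v)=\frac{y_*}L(e^v-1-v)-uv+\int_0^u\mathcal L_1(\tau_j+Lu')\,du'.$$
The amplitude $g$ is the product of $\|e^v\|^{1/2-\beta_1}$, the factors with $l\ne1$ in (10), and the truncated Stirling series of the remaining blocks. It has bounded derivatives.

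By Schwarz's lemma, $|\mathcal L_1(\tau_j+Lu)|\le|u|/10$. Together with $|y_*|\le cL$, this gives
$$|f_u|+|f_v|\ge\tfrac12(|u|+|v|)\qquad(|u|,|v|\le1).$$
The origin is a critical point, with Hessian determinant
$$-y_*\sum_{l\ne1}(\tau_j-a_l)^{-1}-1=-y_*\kappa.$$
If $F=\mathbb R$, then $y_*\kappa>0$, so the signature is zero and $\epsilon_1\epsilon_*=1$. If $F=\mathbb C$, the signature is always zero. Stationary phase with large parameter $L\asymp N$ now gives
$$I[W_j]=\mathcal M(\tau_j)\Big(\sum_{k<M}\tilde b_k+O(N^{-M})\Big)+O(w(\tau_j)N^{-A}),\qquad\tilde b_k\ll N^{-k}.\tag{19}$$
Here $\tilde b_k$ is homogeneous of degree $-k$ under the scaling $(a_l,x)\mapsto(Ta_l,T^nx)$. Since $\beta_1<\frac12$ and $r_j^2\asymp|y_*|$,
$$|\mathcal M(\tau_j)|\asymp w_1(\tau_j)|y_*|^{d(1/2-\beta_1)}\ll w(\tau_j)(1+r_j)^d.$$

It remains to show that $\tilde b_k=b_k$. Fix the data, and scale them by integers $T\to\infty$, keeping the $\beta_\nu$ fixed. The scaled data again come from a Langlands parameter. For large $T$, the argument of Case I applies to the cutoff of radius $c/|\kappa|\asymp T$. The difference between this cutoff and $W_j$ is admissible, and $H\gg T$ on its support. By Proposition 9 it contributes $O(T^{-A})$. Comparing with (19), we find
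$$\sum_{k<M}(\tilde b_k-b_k)T^{-k}=O(T^{-M}),$$
with constants depending on the fixed data. Hence $\tilde b_k=b_k$. ∎

**Proof of Theorem 2.** The cutoffs $W_j$ of Proposition 10 have disjoint supports. Their derivatives are supported where $\ell\asymp L_j$. So for large $X$, the function
$$\Omega=V(\cdot/X)-\sum W_j$$
is admissible, with uniform constants.

Suppose $N_j\ge1$. We claim that $\delta\gg\Delta_j$ on $\mathcal C_j\cap\operatorname{supp}\Omega$. If $\tau_j\in F$, this holds by construction. Otherwise $F=\mathbb R$ and $\bar\tau_j$ is another root, so $|\Im\tau_j|\ge\Delta_j/2$.

By (14), $|P/x-1|\gg\delta|\kappa(\tau_j)|$ on $\mathcal C_j$. Thus Proposition 9 applies with $Z_j\gg N_j$. If $N_j<1$, we take $Z_j=0$. The theorem follows from (17) and Propositions 9 and 10. ∎

**Proof of Corollary 3.** All $|\tau_j|\le2Y$. Computing the resultant of $P-x$ and $P'$ in two ways gives
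$$\prod_{j\ne k}|\tau_j-\tau_k|=n^n\prod_{P'(\zeta)=0}|P(\zeta)-x|\gg Y^{n(n-1)}.$$
Hence $|\tau_j-\tau_k|\asymp Y$ for all $j\ne k$. It follows that $|\kappa(\tau_j)|\asymp Y^{n-1}/|x|\ge1/Y$ and $N_j\asymp Y$. Now apply Theorem 2. ∎

## 6. Turning points and sharp bounds

**Proof of Theorem 4.** Constants may now depend on $p$, $\zeta$ and the bound for $a_l-Ta_l^0$. We have $w=1$.

By definition, $\mathcal A(v)$ is the limit as $U\to\infty$ of its integral with $V(u/U)$ inserted. Integration by parts on dyadic annuli shows that the limit exists. It also shows that the truncation error is $O(U^{-A})$ for large $U$ and $|v|\le U$, since $k\ge2$.

Take $U=T^\eta$, and let $\mathcal L$ be the principal logarithm of $x/P$ near $T\zeta$. Since $R^{k+1}=T^k$, Taylor's formula gives
$$R\mathcal L(T\zeta+Ru)=v-\alpha u^k+O\Big(|u|^{k+1}\frac RT+|u|\frac{R^2}{T^2}\Big)\tag{20}$$
when $R|u|/T$ is small. The last term accounts for $a_l-Ta_l^0=O(1)$.

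Let $W(\tau)=V((\tau-T\zeta)/(RU))$. By Lemma 7 and (20),
$$I[W]=\mathcal E(T\zeta)\psi(T\zeta v/R)R^d\Big(\int V(u/U)\psi\Big(vu-\frac{\alpha u^{k+1}}{k+1}\Big)du+O\Big(U^{k+2+d}\frac RT\Big)\Big).$$
Since $R/T=U^{-k-5}$, the expression in parentheses is $\mathcal A(v)+O(U^{-1})$.

It remains to bound the contribution of $\Omega=V(\cdot/X)-W$. As $T\to\infty$, the numbers $\tau_j/T$ tend to the roots of $p-p(\zeta)$. Exactly $k$ of them tend to $\zeta$. By (20), these $k$ roots lie within $O(RU^{1/2})$ of $T\zeta$. So $\Omega$ is admissible.

On the cells $\mathcal C_j$ of these $k$ roots, the points of $\operatorname{supp}\Omega$ have $\delta\gg RU$. By (14),
$$H\gg\delta\min(1,(\delta/T)^k)\gg U^{k+1}.$$
So their terms in Proposition 9 are negligible.

For any other root, $\tau_j/T$ tends to a root of multiplicity $k'\le k-1$. The definition of $r_j$ gives $r_j^{k'+1}T^{n-k'}\ll T^n$. Hence
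$$r_j\ll T^{(k-1)/k}=RT^{-1/(k(k+1))}\le R/U.$$
Therefore $I[\Omega]\ll R^d/U$, and (17) completes the proof. ∎

**Proof of Theorem 5.** For tempered $\Pi$, Theorem 2 with $M=0$ gives
$$\|x\|^{1/2}J_\Pi(x)\ll_n\sum_j(1+r_j)^d.$$
By definition, $r_j^{n+1}\le|x|$. This proves the first bound.

For a real principal series, all $a_l$ are real. Fix $j$ with $r=r_j\ge1$. Put $y_l=\tau_j-a_l$ and $\rho=\min|y_l|\le|x|^{1/n}$. Expanding the product that defines $r$ gives
$$r^2|P'(\tau_j)|+\tfrac12r^3|P''(\tau_j)|\le|x|.$$
Since $\sum y_l^{-2}=(P'/P)^2-P''/P$, it follows that
$$\Big|\sum y_l^{-1}\Big|\le r^{-2},\qquad\Big|\sum y_l^{-2}\Big|\le3r^{-3}.$$

If $|\Im\tau_j|\le\rho/2$, then $\Re(y_l^{-2})\ge\frac12|y_l|^{-2}$ for every $l$, so $r^3\le6\rho^2$. Otherwise
$$\Big|\Im\sum y_l^{-1}\Big|=|\Im\tau_j|\sum|y_l|^{-2}\ge\frac1{2\rho},$$
so $r^2\le2\rho$. In both cases $r\ll|x|^{2/(3n)}$. This proves the second bound.

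For optimality, note that $\mathcal A$ is continuous and is the distributional Fourier transform of a nonzero bounded function. So we can fix $v$ with $\mathcal A(v)\ne0$. Theorem 4 then gives points with
$$|x|\asymp T^n,\qquad\|x\|^{1/2}|J_\Pi(x)|\asymp\|x\|^{\frac k{n(k+1)}}.$$

For the first bound, take $p=\tau^n+1$, $\zeta=0$ and $k=n$. Tempered parameters with $a_l=Ta_l^0+O(1)$ are obtained by rounding the imaginary parts to $\frac1{4\pi}\mathbb Z$, keeping conjugate pairs when $F=\mathbb R$.

For the second bound, take $p$ with simple real roots and distinct critical values. Such $p$ exist, because the first condition defines a nonempty open set and the second a nonempty Zariski open set. Any critical point $\zeta$ is real and satisfies the hypotheses of Theorem 4 with $k=2$. Take $a_l=Ta_l^0$. ∎

## References

[CL] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.

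[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[JL] D. Jiang and Z. Li, *The Voronoi summation formula for $\mathrm{GL}_n$ and the Godement–Jacquet kernels*, arXiv:2306.02554.

[K] D. Kim, *Integral representations for Bessel functions on $\mathrm{GL}(n,\mathbb R)$*, arXiv:2612.04101.

[L] L. J. Landau, *Bessel functions: monotonicity and bounds*, J. London Math. Soc. 61 (2000).

[LY] X. Li and M. P. Young, *Additive twists of Fourier coefficients of symmetric-square lifts*, J. Number Theory 132 (2012).

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[PS] D. H. Phong and E. M. Stein, *The Newton polyhedron and oscillatory integral operators*, Acta Math. 179 (1997).

[Q1] Z. Qi, *Theory of fundamental Bessel functions of high rank*, Mem. Amer. Math. Soc. 267 (2020), no. 1303; arXiv:1612.03553.

[Q2] Z. Qi, *Cancellation in the additive twists of Fourier coefficients for $\mathrm{GL}_2$ and $\mathrm{GL}_3$ over number fields*, arXiv:1610.05380.

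[SW] Z. Shen and H. Wu, *Voronoi–Hankel transforms*, arXiv:2606.04336.
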